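\documentclass[12pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}

\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\numberwithin{equation}{section}

\title{A short proof of spectral stability for the monotone self-similar
blowup solution to the corotational harmonic map heat flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the theorem of Biernat and Donninger that the
corotational harmonic map heat flow from $\mathbb R^3$ to $\mathbb S^3$ has a
monotone self-similar blowup solution $f_0$ which is spectrally stable. The known
proofs rest on computer-verified approximations of $f_0$. We observe instead that
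$|\cos f_0|$ is a supersolution for the linearized operator on either side of the
single point where $f_0$ crosses the equator. This leaves room for only one
nonpositive eigenvalue, the one produced by time translation. The argument uses no
numerics and works in all dimensions $3\le d\le 6$. We also show that the monotone
solution is unique.
\end{abstract}

\maketitle

\section{Introduction}

\noindent A map $F:M\to N$ between Riemannian manifolds is \emph{harmonic} if it is
stationary for the energy $\frac12\int_M|dF|^2$. The negative gradient flow of this
energy is the \emph{harmonic map heat flow} of Eells and Sampson \cite{ES}. When the
target is a sphere, smooth solutions can break down in finite time, and one would
like to know which blowup mechanisms persist under perturbations of the data.

We take $M=\mathbb R^d$ and $N=\mathbb S^d$, where $d\in\{3,4,5,6\}$ throughout. For
\emph{corotational} maps $F(r\omega,t)=(\omega\sin u(r,t),\cos u(r,t))$,
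$\omega\in\mathbb S^{d-1}$, the flow becomes
\[
\partial_t u=\partial_r^2u+\frac{d-1}{r}\partial_r u-\frac{d-1}{2r^2}\sin(2u),
\qquad u(0,t)=0.
\]
Self-similar solutions $u(r,t)=f(r/\sqrt{T-t})$, which blow up at time $T$, are
obtained from the boundary value problem
\begin{equation}\label{eq:ss}
f''+\left(\frac{d-1}{y}-\frac y2\right)f'=\frac{d-1}{2y^2}\sin(2f),
\qquad f(0)=0,\qquad f(\infty)\ \text{finite}.
\end{equation}
Fan \cite{Fan} found infinitely many solutions by shooting, and Gastel \cite{Gastel}
gave another construction of a monotone one. For $d\ge7$ there are no nontrivial
solutions \cite{BW}. No nontrivial solution is known in closed form.

By a \emph{monotone profile} we mean a nonconstant, nondecreasing solution
$f\in C^\infty([0,\infty))$ of \eqref{eq:ss}. Nonincreasing solutions reduce to
these by $f\mapsto-f$. Existence is thus not new, but we include a short proof to
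keep the paper self-contained.

\begin{theorem}\label{th:existence}
There exists a monotone profile $f_0$. Every monotone profile satisfies $f_0'>0$ on
$[0,\infty)$ and $0<f_0<\pi$ on $(0,\infty)$, and it takes the value $\pi/2$ at
exactly one point.
\end{theorem}

It was pointed out in \cite[Remark 1.2]{BD} that the monotone solutions constructed
in \cite{Fan,Gastel,BD} were not known to coincide. The following supplement, proved
in the appendix, settles this. It is not used in the rest of the paper.

\begin{proposition}\label{pr:unique}
In each dimension there is only one monotone profile.
\end{proposition}

We turn to stability. In the variables $s=-\log(T-t)$ and $y=r/\sqrt{T-t}$, a
monotone profile $f_0$ is a static solution. The ansatz $f_0(y)+e^{-\lambda s}w(y)$
leads, to first order in $w$, to the equation $\mathcal A_0w=\lambda w$, where
\begin{equation}\label{eq:A}
\mathcal A_0w=-\frac1\rho(\rho w')'+\frac{(d-1)\cos(2f_0)}{y^2}\,w,
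\qquad \rho(y)=y^{d-1}e^{-y^2/4}.
\end{equation}
We work in the real Hilbert space $\mathcal H=L^2((0,\infty),\rho\,dy)$. The
substitution $v=\rho^{1/2}w$ turns $\mathcal A_0$ into $-\partial_y^2+U$ on
$L^2(0,\infty)$, with
\[
U(y)=\frac{d^2-1}{4y^2}+\frac{y^2}{16}-\frac d4-\frac{2(d-1)\sin^2f_0(y)}{y^2},
\]
and the last two terms are bounded. If a continuous potential $U$ is bounded below
and satisfies $U\ge\frac34y^{-2}$ near $0$, then $-\partial_y^2+U$ is essentially
self-adjoint on $C_c^\infty(0,\infty)$ \cite[Theorems X.7, X.8, X.10]{RS}. This
applies here, and we write $\mathcal A_0$ also for the closure. Thus
$C_c^\infty(0,\infty)$ is dense in the domain $\mathcal D(\mathcal A_0)$ for the
graph norm, and $\mathcal D(\mathcal A_0)$ consists of all $w\in\mathcal H$ for which
the distribution \eqref{eq:A} lies in $\mathcal H$. Since $U(y)\to\infty$ as
$y\to\infty$, Rellich's compactness theorem shows that the spectrum consists of
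isolated eigenvalues.

A shift of the blowup time produces the eigenvalue $-1$, which is not a genuine
instability. The main result says that all other eigenvalues are positive.

\begin{theorem}\label{th:stability}
Let $f_0$ be any monotone profile. Then
$\sigma(\mathcal A_0)\cap(-\infty,0]=\{-1\}$. The eigenvalue $-1$ is simple, with
eigenfunction $yf_0'(y)$.
\end{theorem}

Biernat and Bizo\'n \cite{BB} excluded eigenvalues below $-1$ by Sturm oscillation
and observed the gap $(-1,0]$ numerically. For $d=3$, Biernat and Donninger
\cite{BD} proved the existence of a monotone profile with this spectrum. They
construct it near an explicit Chebyshev approximation, approximate a fundamental
system of the linearized equation as well, and verify the resulting estimates by
interval arithmetic. Angerer, Kistner and Sch\"orkhuber \cite{AKS} recently extended
this strategy to $d=4,5,6$, again with computer assistance. These results are the
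spectral input for the nonlinear stability theorems of \cite{BDS,AKS}.

Our proof uses no quantitative information on $f_0$. It rests on the identity
\begin{equation}\label{eq:key}
\mathcal A_0(\cos f_0)=\left(f_0'^{\,2}+\frac{d-1}{y^2}\cos^2f_0\right)\cos f_0,
\end{equation}
in which $\mathcal A_0$ acts as a differential expression. The factor in parentheses
is positive and $\cos f_0$ has a single zero $R$. Therefore $\mathcal A_0$ is positive
on functions that vanish at $R$. As this is one linear condition, there can be only
one nonpositive eigenvalue.

The idea behind \eqref{eq:key} is classical. Harmonic maps into an open hemisphere
are stable, and the cosine of the distance to the pole is the comparison function
that J\"ager and Kaul \cite{JK} use to control their Jacobi fields. Our contribution
is to apply it to both hemispheres at once and count crossings of the equator. To our
knowledge, this has not been noticed for the present problem.

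\begin{remark}
Theorem 1.1 of \cite{BD} also places $f_0$ within $5\cdot10^{-4}$ of the explicit
approximation, in a weighted $C^1$ norm.\footnote{With the coefficients tabulated in
the arXiv version of \cite{BD}, the approximation has slope about $5.48$ at the
origin, twice the numerical value in \cite[Table I]{BB}. A factor $\frac12$ inside
the arctangent appears to be missing. Nothing below depends on this.}
We do not reprove that numerical bound. Its purpose in \cite{BD} is to make the
spectral analysis possible, and here it is not needed. Theorem~\ref{th:stability}
covers every monotone profile, including those of \cite{BD,AKS}, and by
Proposition~\ref{pr:unique} the profile we construct is the same as theirs.
\end{remark}

\section{Existence of a monotone self-similar solution}

\noindent Like Fan \cite{Fan}, we shoot from the origin with slope $a>0$. The tools,
a pendulum energy and a rescaling for large $a$, are standard for equations of this
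type, cf.~\cite{BC,BB}. We show that the solution turns around if $a$ is large and
does not if $a$ is small. The infimum of the slopes for which it turns around gives
$f_0$.

\subsection{The initial value problem}

To include the limit $a\to\infty$, we add a parameter $\varepsilon\ge0$ and consider
\begin{equation}\label{eq:ivp}
g''+\left(\frac{d-1}{y}-\frac{\varepsilon y}{2}\right)g'=\frac{d-1}{2y^2}\sin(2g),
\qquad g(0)=0,\qquad g'(0)=a.
\end{equation}

\begin{lemma}\label{lem:ivp}
For $a\in\mathbb R$ and $\varepsilon\ge0$, problem \eqref{eq:ivp} has a unique
solution $g_{a,\varepsilon}\in C^\infty([0,\infty))$. It depends continuously on
$(a,\varepsilon)$ in $C^1([0,L])$ for every $L>0$. If $a\ne0$, all zeros of
$g_{a,\varepsilon}'$ are simple.
\end{lemma}

\begin{proof}
For $v=g/y$ the problem reads $v(0)=a$ and
\[
v''+\left(\frac{d+1}{y}-\frac{\varepsilon y}{2}\right)v'=\mathcal N(y,v)
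:=\frac\varepsilon2v+(d-1)\frac{\sin(2yv)-2yv}{2y^3},
\]
where $\mathcal N$ is an entire function of $(\varepsilon,y,v)$. With the integrating
factor $y^{d+1}e^{-\varepsilon y^2/4}$, this becomes
\[
v'(y)=y\int_0^1\tau^{d+1}e^{\varepsilon y^2(1-\tau^2)/4}\,
\mathcal N(\tau y,v(\tau y))\,d\tau .
\]
One more integration gives a fixed point problem, which is a contraction on the ball
$\|v-a\|_\infty\le1$ in $C([0,\delta])$ for small $\delta$, locally uniformly in
$(a,\varepsilon)$. The formula for $v'$ yields continuous dependence in $C^1$, and it
shows that $v\in C^k$ implies $v\in C^{k+1}$. For $y\ge\delta$ the equation
\eqref{eq:ivp} is regular with a bounded nonlinearity, so the solution extends
globally and continues to depend continuously on the parameters. Finally, if
$g'=g''=0$ at some $y>0$, then $\sin(2g)=0$ there, and $g$ is constant by uniqueness.
\end{proof}

We abbreviate $g_a=g_{a,1}$. By uniqueness, every monotone profile equals $g_a$ for
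some $a>0$, and
\begin{equation}\label{eq:scaling}
g_a(y)=g_{1,a^{-2}}(ay),\qquad a>0.
\end{equation}
For a solution $g$ of \eqref{eq:ivp} we define the energy
\begin{equation}\label{eq:H}
H=y^2g'^{\,2}-(d-1)\sin^2g,\qquad\text{so that}\qquad
H(0)=0,\quad H'=y\bigl(\varepsilon y^2-2(d-2)\bigr)g'^{\,2}.
\end{equation}

\begin{lemma}\label{lem:basic}
Let $a>0$ and $g=g_a$.
\begin{enumerate}
\item[(i)] $g$ reaches $\pi/2$ at a first point $R$, and $g'>0$ on $[0,R]$.
\item[(ii)] If $H(y_0)>0$, then $y|g'(y)|\ge\sqrt{H(y_0)}$ for all $y\ge y_0$. In
particular, $g'$ has no zero in $[y_0,\infty)$ and $g$ is unbounded.
\item[(iii)] If $g'>0$ and $H\le0$ on $(0,\infty)$, then $0<g<\pi$ on $(0,\infty)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $(0,R)$ be the maximal interval on which $0<g<\pi/2$. There
$(\rho g')'=\frac{d-1}{2y^2}\rho\sin(2g)>0$, so $\rho g'$ is positive and increasing.
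Since $1/\rho\to\infty$ at infinity, $R$ is finite, and the claim follows.

(ii) By \eqref{eq:H}, $H$ is nonincreasing up to $y=\sqrt{2(d-2)}$ and nondecreasing
afterwards. As $H(0)=0$, the point $y_0$ lies in the second range. Hence
$y^2g'(y)^2\ge H(y)\ge H(y_0)$ for $y\ge y_0$.

(iii) The assumptions imply that $g$ increases from $0$ and that $\sin g\ne0$ on
$(0,\infty)$.
\end{proof}

\subsection{Large and small slopes}

Let
\[
S=\{a>0:\ g_a'\text{ has a zero in }(0,\infty)\}.
\]
This set is open by Lemma~\ref{lem:ivp}, because $g_a'$ changes sign at a simple
zero.

\begin{lemma}\label{lem:large}
All sufficiently large $a$ belong to $S$.
\end{lemma}

\begin{proof}
By \eqref{eq:scaling} and Lemma~\ref{lem:ivp}, it suffices to show that the
derivative of $Q=g_{1,0}$ has a zero. Suppose that $Q'>0$ everywhere. By
\eqref{eq:H}, the energy of $Q$ decreases strictly from $0$. Thus $yQ'$ is bounded,
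$\sin Q\neq0$ for $y>0$, and $\sin^2Q$ is bounded away from zero for $y\ge1$. It
follows that $Q$ increases to a limit $\ell\in(0,\pi)$. In the variable $t=\log y$,
\[
\ddot Q+(d-2)\dot Q=\tfrac{d-1}{2}\sin(2Q).
\]
The left-hand side is the derivative of a bounded function, so $\sin(2\ell)=0$ and
$\ell=\pi/2$. Differentiating the equation, we find that the positive function
$z=e^{(d-2)t/2}\dot Q$ solves
\[
\ddot z+\left(-(d-1)\cos(2Q)-\tfrac14(d-2)^2\right)z=0.
\]
As $t\to\infty$, the coefficient tends to $d-1-\frac14(d-2)^2$, which is positive for
$3\le d\le6$. By Sturm's comparison theorem $z$ has a zero, a contradiction.
\end{proof}

\begin{lemma}\label{lem:small}
No sufficiently small $a>0$ belongs to $S$.
\end{lemma}

\begin{proof}
The solution with $a=0$ vanishes identically. Hence, for small $a>0$, the function
$g=g_a$ satisfies $g<\pi/4$ on $[0,4]$, and the point $R$ from
Lemma~\ref{lem:basic}(i) exceeds $4$. On $[4,R]$ we have
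\[
(yg')'=\left(\frac{y^2}{2}-(d-2)\right)g'+\frac{d-1}{2y}\sin(2g)\ge4g'.
\]
Integration gives $Rg'(R)\ge4(\frac\pi2-\frac\pi4)=\pi$, so $H(R)\ge\pi^2-5>0$. By
Lemma~\ref{lem:basic}(i) and (ii), $g'$ has no zero.
\end{proof}

\subsection{Proof of Theorem~\ref{th:existence}}

By Lemmas~\ref{lem:large} and~\ref{lem:small}, $a_*=\inf S$ is finite and positive.
Since $S$ is open, $a_*\notin S$, so $f_0:=g_{a_*}$ satisfies $f_0'>0$ on
$[0,\infty)$. Suppose that its energy is positive at some point $y_0$. Then, for all
$a$ near $a_*$, we have $g_a'>0$ on $[0,y_0]$ and the energy of $g_a$ is positive at
$y_0$. By Lemma~\ref{lem:basic}(ii) no such $a$ lies in $S$, which contradicts the
definition of $a_*$. Hence $H\le0$, and Lemma~\ref{lem:basic}(iii) gives $f_0<\pi$.
Thus $f_0$ has a finite limit at infinity and is a monotone profile.

Now let $f_0=g_a$, $a>0$, be any monotone profile. Its derivative is nonnegative and
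has only simple zeros, so it is positive. Since $f_0$ is bounded,
Lemma~\ref{lem:basic}(ii) gives $H\le0$. The remaining assertions follow from
Lemma~\ref{lem:basic}(i) and (iii).\qed

\medskip
For later use we record a consequence of $H\le 0$. Every monotone profile satisfies
\begin{equation}\label{eq:bound}
0<yf_0'(y)\le\sqrt{d-1},\qquad y>0.
\end{equation}
In particular, $f_0'$ is bounded on $[0,\infty)$.

\section{Spectral stability of $f_0$}

\noindent Let $f_0$ be a monotone profile and let $R$ be the point with
$f_0(R)=\pi/2$. We first show that $\mathcal A_0$ is positive on functions vanishing
at $R$. Then we check that $yf_0'$ is an eigenfunction and rule out any other
nonpositive eigenvalue. Inner products and norms are those of $\mathcal H$.

\subsection{Positivity on the two hemispheres}

\begin{lemma}\label{lem:positive}
If $w\in\mathcal D(\mathcal A_0)$ and $w(R)=0$, then
$\langle\mathcal A_0w,w\rangle\ge\|f_0'w\|^2$.
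\end{lemma}

\begin{proof}
Set $\phi=\cos f_0$. By \eqref{eq:ss},
\[
-\frac1\rho(\rho\phi')'=f_0'^{\,2}\cos f_0+\frac{\sin f_0}{\rho}(\rho f_0')'
=\left(f_0'^{\,2}+\frac{d-1}{y^2}\sin^2f_0\right)\phi .
\]
Since $\sin^2f_0+\cos(2f_0)=\cos^2f_0$, this proves \eqref{eq:key}. That is,
$\mathcal A_0\phi=q\phi$ with $q\ge f_0'^{\,2}$.

Assume first that $w\in C_c^\infty(0,\infty)$. By Theorem~\ref{th:existence}, $R$ is
the only zero of $\phi$, and it is simple. Hence $w=\eta\phi$ with
$\eta\in C_c^\infty(0,\infty)$. The product rule gives
\[
\rho\,w\,\mathcal A_0w=\rho\,\eta^2\phi\,\mathcal A_0\phi-\eta\,(\rho\phi^2\eta')',
\]
and an integration by parts yields
\[
\langle\mathcal A_0w,w\rangle=\int_0^\infty\left(qw^2+\phi^2\eta'^{\,2}\right)\rho\,dy
\ge\|f_0'w\|^2 .
\]

For general $w$, choose $w_n\in C_c^\infty(0,\infty)$ converging to $w$ in the graph
norm. The potential in \eqref{eq:A} is bounded below, so test functions $\psi$ obey
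$\|\psi'\|^2\le\langle\mathcal A_0\psi,\psi\rangle+C\|\psi\|^2$. Consequently
$w_n\to w$ in $H^1_{\mathrm{loc}}(0,\infty)$, and $w_n(R)\to0$. Fix
$\chi\in C_c^\infty(0,\infty)$ with $\chi(R)=1$. The test functions $w_n-w_n(R)\chi$
vanish at $R$ and converge to $w$ in the graph norm. Since $f_0'$ is bounded, the
inequality passes to the limit.
\end{proof}

\subsection{Proof of Theorem~\ref{th:stability}}

With $\Lambda=y\partial_y$, equation \eqref{eq:ss} reads
\[
\Lambda^2f_0+\left(d-2-\tfrac12y^2\right)\Lambda f_0-\tfrac{d-1}{2}\sin(2f_0)=0.
\]
Applying $\Lambda$ and setting $W=\Lambda f_0=yf_0'$, we obtain
\[
-y^2\mathcal A_0W=\Lambda^2W+\left(d-2-\tfrac12y^2\right)\Lambda W-(d-1)\cos(2f_0)W=y^2W.
\]
By \eqref{eq:bound}, $W$ is positive and bounded on $(0,\infty)$. It therefore lies
in $\mathcal H$ and is an eigenfunction with eigenvalue $-1$.

If the theorem were false, there would be an eigenfunction $w$, orthogonal to $W$,
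with eigenvalue $\lambda\le0$. Put $c=w(R)/W(R)$. Then $\psi=w-cW$ is a nonzero
element of $\mathcal D(\mathcal A_0)$ with $\psi(R)=0$, and Lemma~\ref{lem:positive}
gives
\[
0<\|f_0'\psi\|^2\le\langle\mathcal A_0\psi,\psi\rangle=\lambda\|w\|^2-c^2\|W\|^2\le0.
\]
This contradiction completes the proof.\qed

\begin{remark}
Monotonicity is not essential. Let $f$ be a smooth solution of \eqref{eq:ss} such
that $\cos f$ has $n$ zeros and $f'$ has $n-1$ zeros, as for the $n$-th solution of
\cite{Fan}. Lemma~\ref{lem:basic}(ii), applied to $\pm f$, again gives $H\le0$. The
proof of Lemma~\ref{lem:positive} then applies to functions that vanish at all $n$
zeros of $\cos f$, so the linearized operator has at most $n$ nonpositive
eigenvalues. By Sturm's oscillation theorem, $yf'$ is its $n$-th eigenfunction. Hence
there is no eigenvalue in $(-1,0]$, as was found numerically in \cite{BB}.
\end{remark}

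\appendix
\section{Uniqueness of the monotone profile}

\noindent We prove Proposition~\ref{pr:unique}. After a rescaling that aligns the
crossing points, we use the classical comparison argument for sublinear equations
(cf.~\cite{BO}) in each hemisphere.

Let $f_1$ and $f_2$ be monotone profiles that cross $\pi/2$ at $R$ and $\mu R$,
respectively, labeled so that $\mu\ge1$. Set $h(y)=f_1(y)-\frac\pi2$ and
$k(y)=f_2(\mu y)-\frac\pi2$. Both functions have the sign of $y-R$ and take values in
$[-\frac\pi2,\frac\pi2)$. The function $m(x)=(d-1)\frac{\sin(2x)}{2x}$ is even and
strictly decreasing on $[0,\frac\pi2]$, and \eqref{eq:ss} gives
\begin{equation}\label{eq:hk}
\frac1\rho(\rho h')'=-\frac{m(h)h}{y^2},\qquad
\frac1\rho(\rho k')'=-\frac{m(k)k}{y^2}+\frac{\mu^2-1}{2}\,yk'.
\end{equation}
Thus the Wronskian $D=\rho(k'h-kh')$ satisfies
\[
D'=\rho h\left[\frac{k\,(m(h)-m(k))}{y^2}+\frac{\mu^2-1}{2}\,yk'\right].
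\]
Wherever $k>h$, we have either $0<h<k$ or $h<k<0$. In both cases the bracket is
positive.

Suppose that $(\alpha,\beta)$ is a component of $\{y>0:k(y)>h(y)\}$. It does not
contain $R$, so $h$ has a constant sign $\kappa\in\{\pm1\}$ there, and $\kappa D$ is
strictly increasing. At an endpoint in $(0,\infty)$ we have $k=h$, and hence
$\kappa D=\rho|h|(k-h)'$. At $0$ and at $\infty$ the function $D$ tends to zero, by
\eqref{eq:bound}. In all cases $\kappa D(\alpha)\ge0\ge\kappa D(\beta)$, a
contradiction.

Therefore $k\le h$ everywhere, with equality at $R$. It follows that $k'(R)=h'(R)$,
and by \eqref{eq:hk},
\[
0\ge k''(R)-h''(R)=\tfrac12(\mu^2-1)Rk'(R).
\]
Since $k'(R)>0$, we conclude that $\mu=1$. Now $f_1$ and $f_2$ have the same Cauchy
data at $R$, so they coincide.\qed

\end{document}
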